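\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\Om}{\mathbb O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Classical freeness in type $G_2$]
{Classical freeness of integrable \\ vertex operator algebras of type $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the relations of the PBW-graded vacuum module $\gr L(k,0)$ of type $G_2^{(1)}$ at all integer levels $k \ge 2$. We first translate the singular vector of $N(k,0)$ into a condition on polynomials, and bound these polynomials by minors of a Hankel matrix. We then estimate the dimensions of certain varieties of polar parts. Applying the Ohsawa--Takegoshi extension theorem, we show that every relation follows from the singular vector, so that $L(k,0)$ is classically free. This proves the conjecture of E.~Feigin \cite{F1} in type $G_2$ for $k\ge 2$.
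\end{abstract}

\maketitle

\section*{Introduction}

Two commutative algebras are attached to a vertex operator algebra (VOA) $L$: Zhu's $C_2$-algebra $R_L$, and the graded algebra $\gr L$ of Li's filtration \cite{Li}. The arc algebra $J_\infty R_L$ maps onto $\gr L$. Following van Ekeren and Heluani \cite{vEH}, one calls $L$ {\em classically free} if this map is an isomorphism.

Let $\g$ be a simple Lie algebra with highest root $\theta$, and let $L(k,0)$ be the simple affine VOA at a positive integer level $k$. The relation $e_\theta(z)^{k+1}=0$ holds in $L(k,0)$. E.~Feigin \cite{F1} conjectured that this relation and its conjugates under $\g$ define the PBW-graded module. This amounts to the classical freeness of $L(k,0)$.

The answer depends on $\g$. The conjecture holds for $\mathfrak{sl}_2$ (see \cite{MP, vEH}), and Linshaw and Song \cite{LS} proved it for $\mathfrak{sp}_{2n}$. Kanade \cite{Ka} recently gave a combinatorial proof for $\mathfrak{sl}_n$ at level one. The level one case is stated for all $\g$ in \cite{F2}, but Song and Zeng \cite{SZ} showed that it fails for $E_8$. At admissible levels, Arakawa and Dai \cite{AD} settled the boundary levels of $\mathfrak{sl}_2$. To our knowledge, the conjecture has not been established at any level $k\ge2$ for an exceptional Lie algebra.

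A useful way to study $L(k,0)$ starts from a singular vector which generates the maximal submodule of the universal VOA $N(k,0)$. One takes the $\g$-module generated by this vector and converts its vanishing into conditions on polynomials. Axtell and Lee \cite{AL}, following \cite{AM, MP}, classified modules of type $G_2^{(1)}$ at three admissible levels in this way, using polynomials on the Cartan subalgebra.

In this paper, we study Feigin's conjecture for $G_2^{(1)}$, also starting from a singular vector but working with polynomials on the whole negative part of the loop algebra. The singular vector gives a degree condition on the loop algebra and another on the loop group, and the conjecture follows if each solution of the first is the lowest term of a solution of the second (Lemma \ref{lem-dual}). We first bound the solutions by minors of a Hankel matrix (Proposition \ref{prop-growth}). A dimension estimate (Proposition \ref{prop-dim}) then shows that they are square integrable for a suitable weight (Proposition \ref{prop-int}). This allows us to extend them from the algebra to the group (Proposition \ref{prop-lift}). As a result, $L(k,0)$ is classically free for every integer $k \ge 2$ (Theorem \ref{thm-main}).

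Several tools come from complex and algebraic geometry. The use of $L^2$ extension to deform sections goes back to Siu \cite{S}, and the test of integrability by dimensions of spaces of arcs to Musta\c{t}\u{a} \cite{Mu}. The spinor in Appendix A was suggested by Manivel's double Cayley Grassmannian \cite{M}. Products of minors with a squarefree leading term, as in Appendix B, are familiar from Frobenius splitting \cite{Kn}.

Our estimates just miss the level $k=1$ (see Remark \ref{rmk-one}). We make no claim about that level, and we do not use \cite{F2}.

\section{Preliminaries}

\subsection{The PBW filtration}
Let $G$ be the simply connected group of $\g$, and let $\Om=G\cdot e_\theta$ be the minimal nilpotent orbit. We put $s=t^{-1}$, $\m=\g\otimes s\C[s]$ and $x(-i)=x\otimes s^i$. The universal affine VOA $N(k,0)$ is identified with $\mathcal U(\m)$, and $L(k,0)=N(k,0)/J(k,0)$. Throughout, $k$ is a positive integer.

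\begin{Prop}\cite[Corollary 10.4]{K}
The submodule $J(k,0)$ is generated by the singular vector $e_\theta(-1)^{k+1}\mathbf 1$.
\end{Prop}

The $\g$-module generated by this vector is spanned by its $G$-conjugates. Hence
\begin{equation}\label{eq-J}
J(k,0)=\sum_{e\in\Om}\mathcal U(\m)\, e(-1)^{k+1}\mathbf 1 .
\end{equation}
The PBW filtration of $\mathcal U(\m)$ gives $\gr L(k,0)=S(\m)/\gr J(k,0)$. Up to reindexing in each conformal weight, it is Li's filtration. For $e\in \Om$ we write
\[ e_z=\sum_{i\ge1}z^{i-1}e(-i)=e\otimes \frac{s}{1-zs}. \]
Let $I_k\subset S(\m)$ be the ideal generated by the coefficients of the series $e_z^{k+1}$, $e\in\Om$. Since $e_z^{k+1}\mathbf 1=\exp(zL_{-1})\,e(-1)^{k+1}\mathbf 1$, we have $I_k\subset \gr J(k,0)$. By \eqref{eq-J}, the $C_2$-algebra of $L(k,0)$ is $S(\g)/\langle e^{k+1} : e\in\Om\rangle$, and its arc algebra is $S(\m)/I_k$. Thus $L(k,0)$ is classically free if and only if $I_k=\gr J(k,0)$.

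\subsection{Polynomials}
Set $\m_m=\m/s^m\m$, and write its elements as $X=\sum_{i=1}^m X_is^i$. Let $\mathcal G_m=\exp\m_m$ be the corresponding unipotent group, and let $\mathcal P=\bigcup_m\C[\m_m]$. Through the exponential map, a polynomial on $\m_m$ is also a function on $\mathcal G_m$. We define
\begin{align*}
\mathcal A_k&=\{f\in\mathcal P \mid \deg_T f(X+Te_z)\le k \text{ for all } X,\ e\in\Om,\ z\in\C\},\\
\mathcal B_k&=\{F\in\mathcal P \mid \deg_T F\big(g\exp(Te(-1))\big)\le k \text{ for all } g,\ e\in\Om\}.
\end{align*}
The space $\mathcal A_k$ is graded by degree and stable under partial derivatives.

\begin{Lem}\label{lem-dual}
Suppose that each nonzero homogeneous $f\in\mathcal A_k$ is the lowest degree component of some $F\in\mathcal B_k$. Then $I_k=\gr J(k,0)$.
\end{Lem}

\begin{proof}
We pair $\mathcal P$ with $S(\m)$ by constant coefficient differential operators, and with $\mathcal U(\m)$ by left invariant differential operators, evaluating at the origin. Then $\mathcal A_k=I_k^\perp$, and $\mathcal B_k$ is orthogonal to $J(k,0)$ by \eqref{eq-J}. The two pairings agree on the powers $y^d$, $y\in\m$, so they correspond under symmetrization.

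Let $u\in J(k,0)$ have PBW degree $d$ and symbol $\bar u$. Let $f\in\mathcal A_k$ be homogeneous of degree $d$, with $F$ as in the statement. Then $\langle \bar u,f\rangle=\langle u,F\rangle=0$. As $I_k$ is graded by degree and conformal weight, with finite-dimensional pieces, we obtain $\bar u\in I_k$.
\end{proof}

\subsection{The extension theorem}
Let $\mathbb D\subset \C$ be the unit disc. All integrals are taken with respect to Lebesgue measure. We need the following case of the Ohsawa--Takegoshi theorem.

\begin{Thm}[\cite{OT}, {\cite[Theorem 1]{Bl}}]\label{thm-OT}
Let $\varphi$ be plurisubharmonic on $\mathbb D\times\C^n$, and let $f$ be holomorphic on $\C^n$ with $\int |f|^2e^{-\varphi(0,\cdot)}<\infty$. Then there is a holomorphic function $\widetilde F$ on $\mathbb D\times\C^n$ such that $\widetilde F(0,\cdot)=f$ and $\int|\widetilde F|^2e^{-\varphi}<\infty$.
\end{Thm}

\section{Hankel matrices in type $G_2^{(1)}$}

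\subsection{The seven-dimensional module}
From now on $\g$ is of type $G_2$, with short simple root $\alpha$ and long simple root $\beta$. Let $V$ be its seven-dimensional module, with a basis $v_1,\dots,v_7$ of weights
\[ 2\alpha+\beta,\quad \alpha+\beta,\quad \alpha,\quad 0,\quad -\alpha,\quad -\alpha-\beta,\quad -2\alpha-\beta .\]
The only subspaces stable under the Borel subgroup are the spans of $v_1,\dots,v_i$. The orbit $\Om$ has dimension $6$, and each $e\in\Om$ acts on $V$ with rank $2$ and square zero.

Using the invariant symmetric form on $V$, we regard $x\in\g$ as a skew form, and put $x_{il}=x(v_i,v_l)$. Let $\psi\in\Lambda^4V^*$ be the invariant $4$-form. We use the following standard facts (see \cite{Br, H}). The orbit $GL(V)\psi$ is open in $\Lambda^4V^*$, the nonzero coefficients of $\psi$ are those with indices $1267$, $1357$, $2356$, $2347$, $1456$, and
\[ \g=\{x\in\Lambda^2V^*\mid x\wedge\psi=0\}. \]
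Thus $\g$ is cut out by seven linear equations. They involve, with nonzero coefficients, the $x_{il}$ in the respective groups
\begin{equation}\label{eq-groups}
\{14,23\},\ \{15,24\},\ \{16,34\},\ \{17,26,35\},\ \{27,45\},\ \{37,46\},\ \{47,56\}.
\end{equation}
The remaining pairs $12,13,25,36,57,67$ correspond to the long roots. As coordinates on $\g$ we take these six, one from each group of size two, and $x_{17},x_{35}$.

If $\mathfrak a$ is a space of skew forms on a vector space $U$ and $K\subset U$ is a subspace, we set $\mathfrak a(K)=\{y\in\mathfrak a\mid y(K,K)=0\}$. Its dimension is upper semicontinuous in $K$. By Borel's fixed point theorem, it suffices to bound it on subspaces fixed by a connected solvable group of symmetries.

\begin{Lem}\label{lem-gK}
If $K\subset V$ has even codimension $r$, then $\dim\g(K)\le 3r$.
\end{Lem}

\begin{proof}
We may assume that $K$ is spanned by $v_1,\dots,v_{7-r}$. For $r=2$, the eight independent coordinates with indices $12,13,14,15,25,34,35,45$ vanish on $\g(K)$. For $r=4$, those with indices $12,13,23$ vanish. The cases $r=0,6$ are trivial.
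\end{proof}

\subsection{Hankel matrices}
Let $m=2j-1$ with $j\ge2$. Denote by $S_d$ the space of polynomials in $z$ of degree at most $d$. We also view them as binary forms, so that $SL_2$ acts. We identify $\m_m$ with $\g\otimes S_{2j-2}^*$ by $X(z^n)=X_{n+1}$. Define a skew form $H(X)$ on $V\otimes S_{j-1}$ by
\[ H(X)(vp,v'p')=X(pp')(v,v'). \]
Its matrix is the block Hankel matrix $(X_{a+b+1})_{0\le a,b<j}$, and the construction is $G\times SL_2$-equivariant.

We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $H(X)$. Let $M_r(X)$ be the largest absolute value of a minor of $H(X)$ of size at most $r$, including the empty minor $1$, and put $M=M_{7j}$. Then
\[ M_r(X)\asymp\prod_{i\le r}\max(1,\sigma_i), \]
and $M_r(X+Y)\asymp M_r(X)$ for bounded $Y$. We use the same notation for a single form $x\in\g$.

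For $0\ne Q\in S_{j-1}$, set $\m^Q=\{X\in\m_m\mid X(QS_{j-1})=0\}$.

\begin{Lem}\label{lem-rec}
Let $j>14R$. If $\operatorname{rank}H(X)<R$, then $X\in\m^Q$ for some $Q$. If $\sigma_R\le1$, then $X$ lies within a bounded distance of some $\m^Q$, the bound depending only on $j$.
\end{Lem}

\begin{proof}
Each of the $14$ coordinates on $\g$ gives a scalar $j\times j$ Hankel submatrix of $H(X)$. On a subspace of $S_{j-1}$ of codimension less than $R$, this submatrix vanishes in the first case and has norm at most $1$ in the second. Take a unit vector $Q$ in the intersection of these subspaces. This proves the first claim. For the second, note that the map $S_{2j-2}^*\to S_{j-1}^*$ dual to multiplication by $Q$ is onto. By compactness it has a right inverse bounded uniformly in $Q$.
\end{proof}

\begin{Lem}\label{lem-mK}
If $K\subset V\otimes S_{j-1}$ has codimension $r<j$, then $\dim\m_m(K)\le4r$.
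\end{Lem}

\begin{proof}
We may assume that $K$ is fixed by a Borel subgroup of $G\times SL_2$. Then it is spanned by the $v_iz^a$ with $a_i\le a<j$, where $\sum a_i=r<j$. For $Y\in\m_m(K)$ we have $Y(z^n)_{il}=0$ whenever $n\ge a_i+a_l$.

A long root therefore contributes at most $a_i+a_l$ to the dimension. A short root contributes at most the smaller of the two sums in its group, and we bound this by $\frac23$ of the sum containing $a_4$ plus $\frac13$ of the other. The Cartan subalgebra contributes at most the two smallest of the three sums in its group, hence at most $\frac23$ of their total. Adding up, the coefficient of $a_4$ is $6\cdot\frac23=4$, and that of every other $a_i$ is $2+\frac23+\frac23+\frac23=4$.
\end{proof}

\subsection{Growth of polynomials}
The next proposition bounds the solutions of the commutative problem. Its proof occupies Appendix A.

\begin{Prop}\label{prop-growth}
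Let $f\in\mathcal A_k\cap\C[\m_m]$ be homogeneous of degree $D$. If $R_0$ is a positive integer with $R_0\ge 2D/k$ and $j>14R_0$, then $|f|\lesssim M_{R_0}^{k/2}$ on $\m_m$.
\end{Prop}

\subsection{Polar parts}
For a matrix $A$ over $\C((\tau))$, let $b_1\ge b_2\ge\cdots\ge0$ be the orders of the poles in its Smith normal form over $\C[[\tau]]$. We call $b=(b_i)$ the {\em type} of $A$, and put $|b|=\sum b_i$. The largest pole order of a minor of size at most $r$ is $b_1+\dots+b_r$. The type depends only on the polar part of $A$. We set
\[ \cC(b)=\{X\in\m_m((\tau))/\m_m[[\tau]]\mid H(X)\text{ has type }b\}. \]
This is a constructible subset of a finite-dimensional space. We prove the following estimate in Appendix B.

\begin{Prop}\label{prop-dim}
Fix $R_0\ge1$. If $j$ is sufficiently large, then for all $b\ne0$
\[ \dim\cC(b)<4|b|+\sum_{i>R_0}b_i . \]
\end{Prop}

\section{Defining relations}

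In this section we assume $k\ge2$ and fix a nonzero homogeneous $f\in\mathcal A_k$ of degree $D$. We choose a positive integer $R_0\ge 2D/k$. We then choose $j$ so large that $f\in\C[\m_m]$ and both Propositions \ref{prop-growth} and \ref{prop-dim} apply.

\subsection{Integrability}

\begin{Prop}\label{prop-int}
We have $\int_{\m_m}|f|^2M^{-(k+8)}<\infty$.
\end{Prop}

\begin{proof}
By Proposition \ref{prop-growth}, it is enough to integrate $M_{R_0}^kM^{-(k+8)}$. By Hironaka's theorem, $\m_m$ has a smooth projective compactification, with normal crossing boundary, on which the minors of size at most $r$ generate an invertible fractional ideal for each $r$.

Let $E$ be a boundary component. Choose local coordinates $y_1,y_2,\dots$ at a general point of $E$, with $E=\{y_1=0\}$. All arcs transversal to $E$ near this point give the same type $b$, and $b\ne0$. Let $\delta+1$ be the pole order of the volume form $dX$ along $E$. The factor which $E$ contributes to the integrand, including the volume form, is $|y_1|^{2(w-\delta-1)}$, where
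\[ w=4|b|+\frac k2\sum_{i>R_0}b_i . \]
So we must show that $\delta<w$ for every $E$.

Fix one such arc. Along it, the fields $y_1\partial_{y_1},\partial_{y_2},\dots$ span a $\C[[\tau]]$-lattice $\mathcal T\subset\m_m((\tau))$ whose determinant has pole order $\delta$. Hence the image of $\mathcal T$ modulo $\m_m[[\tau]]$ has dimension at least $\delta$. Now vary the arc among transversal arcs whose coordinates are polynomials of a fixed large degree. This gives a map from a smooth finite-dimensional family to $\cC(b)$, and the image of its differential is the image of $\mathcal T$. Thus $\delta\le\dim\cC(b)$. Since $k\ge2$, Proposition \ref{prop-dim} gives $\delta<w$.
\end{proof}

\subsection{Lifting to the group}
We regard $g\in\mathcal G_m$ as a series $g(s)=1+g_1s+\cdots$ with coefficients in $\operatorname{End}V$. Write
\[ \frac{g(s_1)g(s_2)^{-1}-1}{s_1-s_2}=\sum_{a,b\ge0}B_{ab}\,s_1^as_2^b . \]
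The block matrix $B(g)=(B_{ab})_{0\le a,b<j}$ depends only on $g$ modulo $s^{m+1}$.

\begin{Lem}\label{lem-B}\hfill
\begin{enumerate}
\item The matrix $\hbar^{-1}B(\exp\hbar X)$ is polynomial in $(\hbar,X)$, and equals $H(X)$ at $\hbar=0$.
\item Every minor of $B(g\exp(Te_z))$ has degree at most $2$ in $T$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The term linear in $\hbar$ is $(X(s_1)-X(s_2))/(s_1-s_2)$, where $X(s)=\sum X_is^i$.

(2) Since $e^2=0$ on $V$, replacing $g$ by $g\exp(Te_z)$ adds
\[ T\,\frac{g(s_1)}{1-zs_1}\;e\;\frac{g(s_2)^{-1}}{1-zs_2} \]
to the generating series. This adds to $B(g)$ the product of $T$ and a matrix of rank at most $2$.
\end{proof}

\begin{Lem}\label{lem-test}
Let $F$ be a polynomial on $\mathcal G_m$, and let $W$ be a positive continuous function on $\mathcal G_m$. Suppose that $W(g\exp(Te_z))\lesssim T^{2(k+8)}$ for $T\ge1$, locally uniformly in $(g,e,z)$, and that $\int|F|^2W^{-1}<\infty$ for Haar measure. Then $F\in\mathcal B_k$.
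\end{Lem}

\begin{proof}
Let $\ell$ be the degree of $F(g\exp(Te_z))$ in $T$ for general $(g,e,z)$, and assume $\ell\ge k+1$. Choose small nonempty relatively compact open sets $U\subset\mathcal G_m$ and $Z\subset\Om\times\C$ such that the leading coefficient is bounded away from zero on $U\times Z$. Put
\[ \Omega_T=\bigcup_{(e,z)\in Z}U\exp(Te_z). \]

We claim that $\operatorname{vol}\Omega_T\gtrsim T^{14}$. Suppose that $g\in U\exp(Te_z)$. The coefficients of $s$ and $s^2$ in $g\exp(-Te_z)$ are
\[ g_1-Te \qquad\text{and}\qquad g_2-Tg_1e-Tze, \]
and both are bounded. For given $g$, the first confines $e$ to a ball of radius $O(1/T)$ in the $6$-dimensional complex manifold $\Om$. For given $g$ and $e$, the second confines $z$ to a disc of radius $O(1/T)$. Hence the pairs $(e,z)\in Z$ with $g\in U\exp(Te_z)$ have measure $O(T^{-14})$. All the sets $U\exp(Te_z)$ have the same volume, so the claim follows from Fubini's theorem.

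For large $T$ we now obtain
\[ \int_{\Omega_T}|F|^2W^{-1}\gtrsim T^{2\ell+14-2(k+8)}\ge1 . \]
This is impossible, because $\Omega_T$ leaves every compact set. Thus $\ell\le k$, and we may specialize to $z=0$.
\end{proof}

\begin{Prop}\label{prop-lift}
The polynomial $f$ is the lowest degree component of an element of $\mathcal B_k$.
\end{Prop}

\begin{proof}
Let $\Delta$ run over all minors of $\hbar^{-1}B(\exp\hbar X)$, including the empty one, and set
\[ \varphi(\hbar,X)=\frac{k+8}{2}\log\sum_\Delta|\Delta(\hbar,X)|^2 . \]
By Lemma \ref{lem-B}(1), this function is plurisubharmonic, and $e^{\varphi(0,\cdot)}\asymp M^{k+8}$. Proposition \ref{prop-int} and Theorem \ref{thm-OT} give a holomorphic extension $\widetilde F$ of $f$ to $\mathbb D\times\m_m$ with $\int|\widetilde F|^2e^{-\varphi}<\infty$. Since $e^\varphi$ has polynomial growth in $X$, the mean value inequality and Liouville's theorem show that $\widetilde F$ is a polynomial in $X$ of bounded degree. We write $\widetilde F=\sum_{i,d}\hbar^iF_{i,d}(X)$, with $F_{i,d}$ homogeneous of degree $d$.

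For almost every $\hbar\ne0$, the integral over $\{\hbar\}\times\m_m$ is finite. We put $g=\exp\hbar X$, and recall that Lebesgue measure in exponential coordinates is a Haar measure. By Lemma \ref{lem-B}(2), we can apply Lemma \ref{lem-test} with $W=e^\varphi$. It shows that the polynomial
\[ \widetilde F(\hbar,X/\hbar)=\sum_{i,d}\hbar^{i-d}F_{i,d}(X) \]
belongs to $\mathcal B_k$ for almost every $\hbar$. This is a Laurent series in $\hbar$ with values in a finite-dimensional space, so all its coefficients belong to $\mathcal B_k$. The coefficient of $\hbar^{-D}$ is $\sum_{i\ge0}F_{i,D+i}$, and $F_{0,D}=f$.
\end{proof}

\subsection{Classical freeness}
Combining Lemma \ref{lem-dual} with Proposition \ref{prop-lift}, we arrive at the main theorem.

\begin{Thm}\label{thm-main}
Let $\g$ be of type $G_2$, and let $k\ge2$ be an integer. Then
\[ \gr L(k,0)\cong S(\g\otimes t^{-1}\C[t^{-1}])/I_k , \]
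where $I_k$ is the smallest $\g$-stable ideal containing the coefficients of $\big(\sum_{i\ge1}e_\theta(-i)z^{i-1}\big)^{k+1}$. Equivalently, $L(k,0)$ is classically free.
\end{Thm}

In particular, the Hilbert series of the arc algebra of $S(\g)/\langle e^{k+1}:e\in\Om\rangle$ is given by the Weyl--Kac formula for $L(k,0)$.

\begin{Rmk}\label{rmk-one}
The hypothesis $k\ge2$ was used only in the last line of the proof of Proposition \ref{prop-int}. The same argument would cover $k=1$ if the constant $\frac92$ in Lemma \ref{lem-fiber} could be replaced by a smaller one.
\end{Rmk}

\appendix

\section{Proof of Proposition \ref{prop-growth}}

We compactify the spaces $\m^Q$ by taking graphs, and show that the boundary is small. Give $V\oplus V^*$ its split symmetric form.

Let $Q\in\C[z]$ be monic, and let $x(z)\in\g\otimes Q^{-1}\C[z]$. Taking residues, $x(z)$ defines a skew form on $V\otimes\C[z]/(Q)$. The graph of this form corresponds to the self-dual lattice
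\[ \Lambda_x=\{(u,u')\mid u\in V[z],\ u'-x(z)u\in V^*[z]\}, \]
which lies between $QV[z]\oplus V^*[z]$ and $V[z]\oplus Q^{-1}V^*[z]$. We call a lattice a {\em limit} if it is a limit of such graphs in the relative Grassmannian, where both $x$ and $Q$ may vary and $\deg Q$ is fixed.

A limit is determined by its completions at the roots of $Q$. Consider a root of multiplicity $n$, which we move to $z=0$. The completed lattice has the form
\[ \Lambda=\{(u,u')\mid u\in K,\ u'-qu\in K^\vee\}. \]
Here $z^nV[[z]]\subset K\subset V[[z]]$, the lattice $K^\vee$ is dual to $K$, and $q\in\Lambda^2V^*((z))$ satisfies $q(z^nV,K)\subset\C[[z]]$. The form $q$ is determined modulo forms that are integral on $K$. The lattice $\Lambda$ is a graph exactly when $K=V[[z]]$. Put $\rho=\frac12\dim V[[z]]/K$.

\begin{Lem}\label{lem-spin}
For a limit, all values of $\psi$ on $K^4$ and of $q\wedge\psi$ on $K^6$ have order at least $\rho$ in $z$.
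\end{Lem}

\begin{proof}
Let $\mathbb S=\Lambda^\bullet V^*$ be the spin module. The group $SO(V\oplus V^*)$ acts on $\mathbb S\otimes\mathbb S$. For a skew form $y$, the element $n_y:(u,u')\mapsto(u,u'+yu)$ acts on each factor by multiplication by $\exp y$, with a suitable sign convention. For $\kappa\in GL(V)$, the element $d_\kappa=\operatorname{diag}(\kappa,\kappa^{-T})$ acts by $\det\kappa$ times its natural action. If $y$ takes values in $\g$, then $n_y$ fixes $\psi\otimes\psi$.

Realize the limit by an arc $(Q_\tau,x_\tau)$, and put $\cO=\C[[\tau,z]]$ and $\Lambda_0=(V\oplus V^*)\otimes\cO$. The arc in the Grassmannian gives an $\cO$-module $\boldsymbol\Lambda$ which reduces to $\Lambda$ modulo $\tau$. It is the kernel of a surjection from a free module onto a module without $\tau$-torsion, so it is free. It equals $\Lambda_0$ after inverting $Q_\tau$, and $n_{x_\tau}\Lambda_0$ after inverting $\tau$. We have $\cO[1/\tau]\cap\cO[1/Q_\tau]=\cO$, so the symmetric form is unimodular on $\boldsymbol\Lambda$, and hence split.

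Consequently $\boldsymbol\Lambda=g\Lambda_0$ for some $g\in SO(\cO[1/Q_\tau])$ with $n_{x_\tau}^{-1}g\in SO(\cO[1/\tau])$. The coordinates of $g^{-1}(\psi\otimes\psi)$ lie in both rings, hence in $\cO$. Choose $\kappa$ with $\kappa V[[z]]=K$. The reduction of $g$ modulo $\tau$ differs from $n_qd_\kappa$ by an element of $SO(\C[[z]])$ on the right. It follows that
\[ (\det\kappa)^{-1}\,\big(\kappa^*(\exp(-q)\wedge\psi)\big)^{\otimes2} \]
is integral. Since $\det\kappa$ has order $2\rho$, the components of degrees $4$ and $6$ give the lemma.
\end{proof}

We say that $K$ has {\em type} $a=(a_1\le\dots\le a_7)$ if it is conjugate under $GL(V[[z]])$ to $K_a=\bigoplus z^{a_i}\C[[z]]v_i$. Then $2\rho=\sum a_i$. We write $c_+=\max(c,0)$.

\begin{Lem}\label{lem-bdry}
The lattices $\Lambda$ with $K$ of type $a$ which satisfy the conclusion of Lemma \ref{lem-spin} form a set of dimension at most
\[ 14n-(2a_1+3a_2+2a_3+a_4)-(a_6-a_5)-(\rho-a_1-a_2-a_3-a_6)_+ . \]
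This is less than $14n$ if $a\ne0$.
\end{Lem}

\begin{proof}
We first count the lattices $K=gK_a$. Their orbit has dimension $\sum_{i<l}(a_l-a_i)$. The condition on $\psi$ says that, for each $4$-subset $I$, the $I$-th coefficient of $g^*\psi$ has order at least $\rho-\sum_{i\in I}a_i$. Since $\psi$ has an open orbit, the map $g\mapsto g^*\psi$ is a submersion on jets of any order. So these conditions are independent. Using the five $4$-subsets of $\{1,\dots,5\}$ and the subset $1236$, we see that the codimension is at least
\begin{equation}\label{eq-codim}
5\rho-4(a_1+\dots+a_5)+(\rho-a_1-a_2-a_3-a_6)_+ .
\end{equation}

For such a $K$, the admissible classes $q$ form a vector space. Its dimension is upper semicontinuous in $K$, and is invariant under $G$ and under rescaling of $z$. Rescaling contracts $gK_a$ to $g(0)K_a$, which lies in a flag variety. By Borel's fixed point theorem we may therefore take $K=K_a$. Then, for $i<l$, the entry $q_{il}$ ranges over $z^{-n-a_i}\C[[z]]/z^{-a_i-a_l}\C[[z]]$, a space of dimension $n-a_l$.

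The condition on $q\wedge\psi$ has one component for each omitted index $l$. It requires a linear combination of the entries in one of the groups \eqref{eq-groups} to have order at least $a_l-\rho$. If that group contains a pair with smaller index $i$, this imposes at least $n+a_i+a_l-\rho$ conditions. The groups are disjoint, and we can take $i=2,2,3,3,4,4,5$ in them. So there are at least
\begin{equation}\label{eq-qcond}
7n+2a_2+2a_3+2a_4+a_5-5\rho
\end{equation}
conditions in all. Subtracting \eqref{eq-codim} and \eqref{eq-qcond} from
\[ \sum_{i<l}\big((a_l-a_i)+(n-a_l)\big)=21n-(6a_1+5a_2+4a_3+3a_4+2a_5+a_6) \]
gives the stated bound. If its first two correction terms vanish, then $a_1=\dots=a_4=0$ and $a_5=a_6$, and the third equals $a_7/2$.
\end{proof}

We shall use the following principle twice. Let $Y$ be the normalized closure of a variety of graphs in a Grassmannian, or in a family of Grassmannians over a projective base. The Pl\"ucker coordinates of a graph are the minors, so $1/M$ is comparable to the absolute value of a local equation of the boundary. By normality and compactness, a regular function $h$ on the variety of graphs satisfies $|h|^2\lesssim M^k$ as soon as it does so near a general point of each boundary divisor of $Y$.

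\begin{Lem}\label{lem-one}
Let $h$ be a polynomial on $\g$ with $\deg_Th(x+Te)\le k$ for all $x\in\g$ and $e\in\Om$. Then $|h|\lesssim M^{k/2}$.
\end{Lem}

\begin{proof}
Consider the closure of the graphs of the forms $x\in\g$. Its points are limits with $Q=z$, so $a_i\in\{0,1\}$. The sum $\sum a_i$ is even, since these Lagrangians lie in the same component as $V$. If the sum is $4$ or $6$, Lemma \ref{lem-bdry} gives dimension at most $12$. Hence the sum is $2$ at a general point of any boundary divisor. Near such a point $\sigma_3(x)$ is bounded and $M(x)^{1/2}\asymp|x|$.

The $4\times4$ Pfaffians define a closed $G$-stable subscheme of $\mathbb P(\g)$, each component of which contains the closed orbit $\mathbb P(\Om)$. The tangent space to its cone at $e\in\Om$ is $\g(\ker e)$, which has dimension at most $6$ by Lemma \ref{lem-gK}. So this subscheme is $\mathbb P(\Om)$ with its smooth structure. By compactness and homogeneity, the distance from $x$ to $\Om$ is therefore $\lesssim\sigma_3(x)$. Near our boundary point we can thus write $x=y+e$ with $y$ bounded and $e\in\Om$, and the hypothesis gives $|h(x)|\lesssim|x|^k$.
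\end{proof}

\begin{Lem}\label{lem-Q}
If $h\in\mathcal A_k\cap\C[\m_m]$, then $|h|\lesssim M^{k/2}$ on $\m^Q$, uniformly in $Q$.
\end{Lem}

\begin{proof}
Put $d=j-1$. The spaces $\m^Q$ form a vector bundle of rank $14d$ over $\mathbb P(S_d)$. Let $Y$ be its normalized closure under $(Q,X)\mapsto(Q,\text{graph of }H(X))$.

To examine the fiber over a given $Q$, we use $SL_2$ to assume that $Q$ is monic of degree $d$. Then $S_d$ surjects onto $\C[z]/(Q)$, and $H(X)$ is the pullback of the residue form of some $x(z)\in\g\otimes Q^{-1}\C[z]$. The same holds for nearby $Q$. So the boundary points of this fiber map, with finite fibers, to limits which fail to be graphs at some root of $Q$. By Lemmas \ref{lem-spin} and \ref{lem-bdry}, they form a set of dimension at most $14d-1$. It follows that every boundary divisor of $Y$ dominates $\mathbb P(S_d)$.

It now suffices to prove the bound near a polynomial $Q$ with distinct roots $z_1,\dots,z_d\in\C$. There we have $X=\sum_ix_i\otimes s/(1-z_is)$ with $x_i\in\g$. The form $H(X)$ is congruent to $x_1\oplus\dots\oplus x_d\oplus0$ by a locally bounded change of basis, so $M(X)\asymp\prod M(x_i)$. In each variable $x_i$ separately, $h$ satisfies the hypothesis of Lemma \ref{lem-one}. Hence $h$ is a finite sum of products $h_1(x_1)\cdots h_d(x_d)$ of such polynomials, with coefficients continuous in the $z_i$. Lemma \ref{lem-one} gives the bound.
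\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-growth}]
Suppose first that $\sigma_{R_0}\le1$. By Lemma \ref{lem-rec}, $X$ is the sum of an element of some $\m^Q$ and a bounded vector. Applying Lemma \ref{lem-Q} to all derivatives of $f$ and using Taylor's formula, we obtain $|f(X)|\lesssim M(X)^{k/2}$.

For general $X$, we apply this to $X/\lambda$, where $\lambda=\max(1,\sigma_{R_0})$. Since $D\le kR_0/2$, we get
\[ |f(X)|=\lambda^D|f(X/\lambda)|\lesssim\lambda^D\prod_{i\le R_0}\Big(\frac{\max(1,\sigma_i)}{\lambda}\Big)^{k/2}\lesssim M_{R_0}(X)^{k/2}. \qedhere \]
\end{proof}

\section{Lemmas for the dimension estimate}

For a type $b\neq 0$, we put $p=b_1$ and $r_\nu=\#\{i\mid b_i\ge\nu\}$ for $\nu\ge1$. Thus $|b|=\sum r_\nu$. A skew matrix over $\C((\tau))$ is congruent over $\C[[\tau]]$ to a direct sum of $2\times2$ blocks and a zero block. In particular, the $r_\nu$ are even for skew matrices.

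\begin{Lem}\label{lem-layer}
Let $\mathfrak a$ be a space of skew forms on $U$. Suppose that $\dim\mathfrak a(K)\le cr_\nu$ for every $\nu$ and every $K\subset U$ of codimension $r_\nu$. Then the set of polar parts of type $b$ in $\mathfrak a((\tau))/\mathfrak a[[\tau]]$ has dimension at most $c|b|$. Its subsets with a fixed coefficient of $\tau^{-p}$ have dimension at most $c(|b|-r_p)$.
\end{Lem}

\begin{proof}
The polar parts of all skew forms of type $b$ constitute one orbit under congruence by $GL(U[[\tau]])$. Choose a basis $u_i$ of $U[[\tau]]$ which puts a given point of this orbit in normal form. The $(i,l)$ entry of a tangent vector to the orbit at this point has pole order at most $\max(b_i,b_l)$. Hence, if the tangent vector has pole order $\nu$, its leading coefficient vanishes on $K_\nu\times K_\nu$. Here $K_\nu$ is the span of the $u_i(0)$ with $b_i<\nu$, which has codimension $r_\nu$. Filtering the tangent space by pole order gives both bounds.
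\end{proof}

\begin{Lem}\label{lem-rank}
If $j>14(r+1)$, then $\{X\in\m_m\mid\operatorname{rank}H(X)=r\}$ has dimension at most $7r/2$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem-rec}, such an $X$ lies in some $\m^Q$. It is therefore given by nonzero $\g$-valued polar parts at some of the zeros of $Q$ on $\mathbb P^1$. If their types are $b^{(1)},b^{(2)},\dots$, then their residue forms have ranks $|b^{(i)}|\ge2$. Since $S_{j-1}$ surjects onto the functions on the divisor of $Q$, we have $r=\sum|b^{(i)}|$. By Lemmas \ref{lem-gK} and \ref{lem-layer}, the $i$-th polar part and its position depend on at most $3|b^{(i)}|+1\le\frac72|b^{(i)}|$ parameters.
\end{proof}

Lemma \ref{lem-mK} does not apply when $r_\nu\ge j$. For large $r_\nu$ we use an explicit product of minors instead. Our coordinates on $\m_m$ are the functions $(il)^n=X(z^n)_{il}$, where $0\le n\le 2j-2$ and $il$ is one of the $14$ chosen pairs.

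\begin{Lem}\label{lem-minors}
Let $j\ge3$, and let $C$ be a skew form on $V\otimes S_{j-1}$ with entries in $\C((\tau))$. There is a product $\Phi$ of four minors and one Pfaffian of submatrices of $C+H(X)$ with the following property. For a suitable lexicographic order, the leading term of $\Phi$ is a nonzero complex number times a squarefree monomial which contains all but $42$ of the coordinates.
\end{Lem}

\begin{proof}
Define vectors $u_r$ by $u_{r+7}=zu_r$ and
\[ (u_0,\dots,u_6)=(v_4,\ zv_1,\ v_5,\ v_6,\ zv_2,\ zv_3,\ v_7). \]
Give $\alpha$, $\beta$ and $z$ the degrees $-3$, $-1$ and $9$. Then $u_0,u_1,\dots$ have the strictly increasing degrees $0,2,3,4,5,6,7,9,11,\dots$. Give $(il)^n$ the degree of $z^nv_i\wedge v_l$. This is compatible with the relations \eqref{eq-groups}. We order the coordinates by decreasing degree, breaking ties arbitrarily.

Write $[r,c]$ for the position $(u_r,u_c)$. Each row of the table below lists some positions, followed by the corresponding entries of $H(X)$ up to sign.
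\[
\begin{array}{c|ccccccc}
1&[0,3]&[1,4]&[2,5]&[3,6]&[4,7]&[5,8]&[6,9]\\
 &(46)^0&(12)^2&(35)^1&(67)^0&(24)^2&(13)^3&(57)^1\\ \hline
2&[0,4]&[1,5]&[2,6]&[3,7]&[4,8]&[5,9]&[6,10]\\
 &(24)^1&(13)^2&(57)^0&(46)^1&(12)^3&(35)^2&(67)^1\\ \hline
3&[0,5]&[1,6]&[2,7]&[3,8]&[4,9]&[5,10]&[6,11]\\
 &(34)^1&(17)^1&(45)^1&(16)^2&(25)^2&(36)^2&(27)^2\\ \hline
4&[0,1]&[2,4]&[3,5]&[6,7]\\
 &(14)^1&(25)^1&(36)^1&(47)^1\\ \hline
5&[2,3]&[4,5]&[6,8]\\
 &(56)^0&(23)^2&(17)^2
\end{array}
\]
Extend each row by the translates $[r+7h,c+7h]$, $0\le h\le j-3$. Such a translation raises $n$ by $2h$.

In each of the first four rows, both $r$ and $c$ increase strictly, so the positions form the diagonal of a minor. In the fifth row, the positions pair consecutive elements of an increasing sequence, and we take the Pfaffian on that sequence. In each case the entry at the last listed position has strictly larger degree than all the others, apart from its transpose in the Pfaffian. Expanding at this entry and repeating, we see that the leading term is the product of the listed entries. The form $C$ does not affect it.

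By \eqref{eq-groups}, each of the $14$ coordinates on $\g$ occurs in the table exactly twice, up to a nonzero scalar, and with two consecutive values of $n$. The translates therefore cover $2j-4$ of its $2j-1$ values of $n$, once each.
\end{proof}

\begin{Lem}\label{lem-lex}
Let $\Phi\in\C((\tau))[y_1,\dots,y_n]$ have lexicographic leading term $c\prod_{i\in I}y_i$, where $c\in\C^\times$. Let $Z$ be the set of classes in $(\tau^{-\nu}\C[[\tau]]/\C[[\tau]])^n$ such that $\Phi$ has pole order at most $\ell$ at every representative. Then $Z$ is empty if $\ell<0$, and $\dim Z\le\ell+\nu(n-|I|)$.
\end{Lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. If $1\notin I$, then $\Phi$ does not involve $y_1$, and this variable contributes $\nu$.

Otherwise $\Phi=\Phi'y_1+\Phi''$, where $\Phi'$ and $\Phi''$ are polynomials in $y'=(y_2,\dots,y_n)$. Let $\ell'$ be the largest pole order of $\Phi'$ at a representative of the class $y'$. This is the largest pole order of a Taylor coefficient of $\Phi'$ at $y'$, so it is a constructible function. By induction $\ell'\ge0$, and each of its level sets has dimension at most $\ell'+\nu(n-|I|)$. Replacing $y_1$ by $y_1+1$ shows that $\ell'\le\ell$ on $Z$. Finally, two values of $y_1$ in the same fiber of $Z$ over $y'$ differ by a series of pole order at most $\ell-\ell'$. So the fiber has dimension at most $\ell-\ell'$.
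\end{proof}

\begin{Lem}\label{lem-fiber}
Let $j\ge3$ and $R\ge1$, and let $\nu$ be the number of indices $i$ with $r_i>R$. The fibers of the map $X\mapsto\tau^\nu X$ on $\cC(b)$ have dimension at most
\[ \tfrac92(r_1+\dots+r_\nu)+51R\nu . \]
\end{Lem}

\begin{proof}
For a matrix $A$ over $\C((\tau))$, let $\deg A$ be the largest pole order of a minor. Expanding minors shows that $\deg(A+A')\le\deg A+\deg A'$.

Let $X$ represent a point of $\cC(b)$. Separating the blocks of the normal form, we write $H(X)=H_X+C_X$ with both terms skew. Here $\operatorname{rank}H_X\le r_{\nu+1}\le R$, the entries of $C_X$ have pole order at most $\nu$, and $\deg C_X\le r_1+\dots+r_\nu$.

Fix $X$, and let $X+Y$ be any representative of a point in the same fiber, so that $Y\in\tau^{-\nu}\m_m[[\tau]]$. Then
\[ C_X+H(Y)=C_{X+Y}+(H_{X+Y}-H_X). \]
The matrix in parentheses has rank at most $2R$, and by this identity its entries have pole order at most $\nu$. Hence
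\[ \deg(C_X+H(Y))\le r_1+\dots+r_\nu+2R\nu . \]
Take $\Phi$ as in Lemma \ref{lem-minors}, with $C=C_X$. The square of a Pfaffian is a minor, so the pole order of $\Phi(Y)$ is at most $\frac92$ times the last bound. By Lemma \ref{lem-lex}, the fiber has dimension at most $\frac92(r_1+\dots+r_\nu)+9R\nu+42\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-dim}]
Put $N=409$ and $R_h=2^{h+1}R_0$ for $1\le h\le N$, and assume $j>14(R_N+1)$. Let $\Sigma$ be the sum of those $r_i$ which exceed $R_1=4R_0$.

Suppose that $\Sigma=0$. The coefficient of $\tau^{-p}$ in a point of $\cC(b)$ has Hankel rank $r_p$. By Lemmas \ref{lem-mK}, \ref{lem-layer} and \ref{lem-rank},
\[ \dim\cC(b)\le\tfrac72r_p+4(|b|-r_p)<4|b| . \]

Now suppose that $\Sigma>0$. Let $\nu_h$ be the number of indices $i$ with $r_i>R_h$. Summing a geometric series, we have
\[ \sum_{h=1}^NR_h\nu_h=\sum_i\sum_{h:\,R_h<r_i}R_h\le2\Sigma . \]
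So we can choose $h$ with $R_h\nu_h\le2\Sigma/N$. Write $\nu=\nu_h$. Multiplication by $\tau^\nu$ maps $\cC(b)$ into the set of polar parts of type $((b_i-\nu)_+)$. By Lemmas \ref{lem-mK} and \ref{lem-layer}, that set has dimension at most $4\sum_{i>\nu}r_i$. Together with Lemma \ref{lem-fiber}, this gives
\[ \dim\cC(b)\le4|b|+\tfrac12\Sigma+\tfrac{102}{N}\Sigma<4|b|+\tfrac34\Sigma . \]
Since $\sum_{i>R_0}b_i=\sum_i(r_i-R_0)_+\ge\frac34\Sigma$, the proposition follows.
\end{proof}

\end{document}
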